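\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\rpjrp}{Rank-PJR+\xspace}
\newcommand{\spsc}{Strong-PSC\xspace}
\newcommand{\tp}{\mathtt{top}}

\title{A Short Proof that Strong-PSC and Rank-PJR+ Are Jointly Satisfiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\spsc and \rpjrp are two incomparable strengthenings of proportionality for solid coalitions. Aziz, Guo, and Lederer and, independently, Micha and Kizilkaya recently showed that every election with ranked preferences has a committee that satisfies both. The first proof repairs an STV committee within two nested inductions, and the second reserves parts of the voters' budgets for unmet \spsc claims. We give a self-contained proof that needs neither repairs nor reserves. It elects candidates greedily by counting first preferences within candidate sets that satisfy \spsc. Both axioms then follow from a single pigeonhole count, which we apply to two different sets.
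\end{abstract}

\section{Introduction}

A committee elected from ranked ballots is proportional if large groups of voters with similar rankings obtain their share of the seats. The classical form of this requirement, proportionality for solid coalitions \citep{Dummett}, only protects groups that agree exactly on a set of top candidates. Two recent axioms also protect groups that agree less well. \rpjrp \citep{BP} applies to voters who have one unelected candidate in common among their top $r$ choices. \spsc \citep{AGL} applies to groups that become solid once some candidates are ignored, and it deducts one seat from their entitlement for each ignored candidate.

Each of these axioms is met by a well-known rule. The Single Transferable Vote (STV) satisfies \spsc, and the Expanding Approvals Rule (EAR) satisfies \rpjrp. However, each rule fails the other axiom. \citet[Theorem~5]{AGL} prove that a committee with both properties nevertheless always exists, and they single this out as the hardest result of their paper. The purpose of this note is to prove that theorem in a simpler way.

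\subsection{Our Contributions}

We prove the theorem in full, that is, for all profiles and committee sizes and under the Droop quota (Theorem~\ref{thm:main}). The proof starts from the definitions of the axioms and invokes no earlier result. It has two parts.

\begin{enumerate}[label=(\arabic*), leftmargin=*]
\item We fix the quota and call a candidate set of any size \emph{safe} if it satisfies \spsc. Our rule increases an approval depth, as EAR does, and counts first preferences, as STV does. Instead of maintaining one set of remaining candidates, it may take each count within any safe set (Section~\ref{subsec:rule}).

\item We bound the size of a group by counting where its budget goes (Lemma~\ref{lem:count}). Applied to a minimal safe superset of the output $W$, this count shows that $W$ is safe. Hence $W\cup\{c\}$ is safe for every candidate $c$, and the same count applied to this set is the \rpjrp inequality (Section~\ref{subsec:proof}).
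\end{enumerate}

\subsection{Related Work}

We first discuss the two earlier proofs of the theorem and then the sources of the ideas that we use.

\paragraph{Joint Satisfiability.}
\citet{AGL} extend both axioms to instances with residual budgets. They then use an induction on the number of seats and, within it, a backward induction on the rank threshold. The inner base case applies their separate theorem on STV to a profile with cloned voters. The induction step takes an inclusion-minimal violating group, proves a Hall-type bound on its payments, and checks by a case distinction that the repaired committee still satisfies \spsc. Our proof needs neither the generalized instances, nor the inductions, nor the repair step, and the theorem on STV becomes a by-product (Remark~\ref{rem:stv}).

\citet{MK} independently introduced \spsc under the name robust PSC. They obtain the theorem from a modification of EAR that reserves budget for unmet claims and runs in polynomial time for each fixed committee size. The idea of limiting what voters may spend in EAR is thus due to them. Our rule, in contrast, keeps no list of claims and no reserves, so there is no invariant on the remaining budgets to establish. This comparison rests on the summary that \citeauthor{MK} give of their construction. We have not examined the proof in their Section~8, and individual steps of our argument may have counterparts there.

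\paragraph{Budget Arguments for EAR and STV.}
The increasing approval depth comes from EAR \citep{AL}, and deriving \rpjrp from the budgets that remain at each depth is due to \citet{BP}. Counting first preferences against a quota is the election step of STV \citep[see][]{Tideman}. Our argument for \spsc adapts the pigeonhole argument by which \citet[Theorem~1]{AGL} analyze STV, and their repair step already uses a committee satisfying \spsc to justify a purchase. Our contribution is to let the rule range over all safe sets, which turns the two budget arguments into one. Finally, \citet{DP} characterize the committees satisfying the Hare version of \spsc by a different greedy procedure, which they use to study reconfiguration.

\section{The Model}

Let $N$ be a set of $n\geq 1$ voters and $C$ a set of $m\geq 1$ candidates. A \emph{profile} assigns to each voter $i$ a strict ranking $\succ_i$ of $C$. We write $\tp_i(r)$ for the set of the $r$ best candidates of voter $i$ and put $\tp_S(r)=\bigcup_{i\in S}\tp_i(r)$ for $S\subseteq N$. For $X,Y\subseteq C$, the notation $X\succ_S Y$ means that $x\succ_i y$ whenever $i\in S$, $x\in X$, and $y\in Y$. Throughout, we fix a profile and a committee size $k\leq m$, and we denote the Droop quota by $q=\frac{n}{k+1}$. A \emph{committee} is a set of $k$ candidates.

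\begin{definition}[\spsc; \citealp{AGL}]
A set $A\subseteq C$ satisfies \spsc if $|A\cap X|\geq\min(|X|,\ell)$ for all $S\subseteq N$, $\ell\in\mathbb{N}$, and $X,Y\subseteq C$ with
\begin{equation}\label{eq:claim}
X\succ_S Y\qquad\text{and}\qquad |S|>\bigl(\ell+|C\setminus(X\cup Y)|\bigr)\,q.
\end{equation}
\end{definition}

\begin{definition}[\rpjrp; \citealp{BP}]
A set $A\subseteq C$ satisfies \rpjrp if there are no $c\in C\setminus A$, $r\in\{1,\dots,m\}$, $\ell\in\mathbb{N}$, and $S\subseteq N$ such that $|S|>\ell q$, $c\in\tp_i(r)$ for all $i\in S$, and $|A\cap\tp_S(r)|<\ell$.
\end{definition}

For committees, these are exactly the axioms considered by \citet{AGL}. We also apply them to sets of other sizes, always with the same quota $q$. Both axioms are then preserved when candidates are added, because a violation for a set is also a violation for each of its subsets. We call a set \emph{safe} if it satisfies \spsc. In particular, $C$ is safe.

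\section{Joint Satisfaction of \spsc and \rpjrp}

We define our rule in Section~\ref{subsec:rule} and prove the theorem in Section~\ref{subsec:proof}.

\subsection{The Expanding Polls Rule}\label{subsec:rule}

The rule maintains a set $E$ of elected candidates, initially empty, and a budget for each voter, initially $1$.

\paragraph{Polls.}
Let $A$ be a safe set and $r\in\{1,\dots,m\}$. In the \emph{poll} $(A,r)$, each voter $i$ offers her entire remaining budget to her favorite candidate in $A\setminus E$, provided that this candidate exists and belongs to $\tp_i(r)$. Otherwise, she abstains. A candidate \emph{wins} the poll if it is offered more than $q$ in total.

\paragraph{Expanding Polls Rule.}
The rule runs in phases $r=1,\dots,m$. In phase $r$, it repeats the following step for as long as possible.
\begin{quote}
Choose a safe set $A$ and a winner of the poll $(A,r)$. Add the winner to $E$, and let the voters who made an offer to it pay a total of $q$ out of their budgets.
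\end{quote}
All choices are arbitrary, as long as no budget becomes negative. The output $W$ is the final set $E$.\medskip

The total budget is initially $n=(k+1)q$. Every step reduces it by $q$ and leaves it positive, since the winner was offered more than $q$. Hence, the rule terminates with $|W|\leq k$.

\begin{example}
Let $k=2$ and take the following profile with $9$ voters, so that $q=3$.
\begin{center}
\begin{tabular}{rl}
$5$: & $z,x,y$\\
$2$: & $x,y,z$\\
$2$: & $y,z,x$
\end{tabular}
\end{center}
In phase $1$, candidate $z$ wins the poll $(C,1)$, and the first five voters keep a total budget of $2$. At depth $2$, EAR could let the last four voters buy $y$. This would violate \spsc: as $7>2q$ voters prefer $x$ to $y$, every safe set contains $x$. For the same reason, the two middle voters now offer their budget to $x$ in every poll, so $y$ cannot win. Instead, $x$ wins the poll $(C,2)$, and the output is $\{x,z\}$.
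\end{example}

\subsection{Proportionality Guarantees}\label{subsec:proof}

At the end of phase $r$, no poll $(A,r)$ has a winner. The next lemma turns this fact into a bound on the size of a group.

\begin{lemma}\label{lem:count}
Let $A\supseteq W$ be safe, let $r\in\{1,\dots,m\}$, and let $S$ be a group of voters who all have a candidate from $A\setminus W$ among their top $r$. Let $T$ be the set of candidates that some member of $S$ pays for in phases $1,\dots,r$ or makes an offer to in the poll $(A,r)$ at the end of phase $r$. Then $T\subseteq A\cap\tp_S(r)$ and $|S|\leq q|T|$.
\end{lemma}

\begin{proof}
The inclusion holds because $W\subseteq A$ and because, up to the end of phase $r$, voters only make offers and payments to their top $r$ candidates. For the inequality, consider the poll $(A,r)$ at the end of phase $r$. Since $E\subseteq W$, no member of $S$ abstains. Thus, the whole initial budget $|S|$ of the group has been paid or is now offered to candidates in $T$. A candidate in $E$ has been paid $q$ and is offered nothing. Any other candidate has been paid nothing and is offered at most $q$, as the poll has no winner.
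\end{proof}

\begin{theorem}[\citealp{AGL,MK}]\label{thm:main}
For every profile and every committee size $k$, some committee satisfies both \spsc and \rpjrp.
\end{theorem}

\begin{proof}
Since $|W|\leq k$ and both axioms are preserved when candidates are added, it suffices to show that the output $W$ satisfies them.\medskip

\textbf{\spsc.}
Let $A$ be inclusion-minimal among the safe sets that contain $W$, and suppose that there is a candidate $a\in A\setminus W$. Then $A\setminus\{a\}$ is not safe, so there are $S$, $\ell$, $X$, and $Y$ that satisfy \eqref{eq:claim} and
\[
|W\cap X|\leq|(A\setminus\{a\})\cap X|<\min(|X|,\ell).
\]
In particular, $|A\cap X|\leq\ell$, and therefore
\begin{equation}\label{eq:large}
|S|>\bigl(\ell+|C\setminus(X\cup Y)|\bigr)\,q\geq q\,|A\setminus Y|.
\end{equation}
Moreover, every safe set has at least $\min(|X|,\ell)$ members in $X$ and thus contains a candidate from $X\setminus W$. This candidate is never elected, and the voters in $S$ prefer it to all of $Y$. Hence, there is no poll in which a member of $S$ makes an offer to a candidate in $Y$, and so no member of $S$ pays for one. Lemma~\ref{lem:count} applies to $A$, $S$, and $r=m$ because $a\in A\setminus W$. It yields a set $T\subseteq A\setminus Y$ with $|S|\leq q|T|$, which contradicts \eqref{eq:large}. Thus $W=A$, so $W$ is safe.\medskip

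\textbf{\rpjrp.}
Suppose that all voters in a group $S$ have a candidate $c\notin W$ among their top $r$ and that $|W\cap\tp_S(r)|<\ell$. Since $W$ is safe, so is $W\cup\{c\}$. Applying Lemma~\ref{lem:count} to this set gives
\[
|S|\leq q\,|(W\cup\{c\})\cap\tp_S(r)|\leq\ell q.
\]
Hence, $S$ is too small to witness a violation.
\end{proof}

Note that the last step is not circular. The family of safe sets depends only on the profile and on $k$, so $W\cup\{c\}$ was available to the rule in phase $r$, even though $W$ was not yet known.

\begin{remark}
\citet{AGL} define \spsc as the dual of their proportional multiwinner veto core, which extends the veto core of \citet{Moulin} to committees. Applying Theorem~\ref{thm:main} to the reversed profile with committee size $m-k$ and taking the complement therefore gives a committee in this core that also satisfies the dual of \rpjrp.
\end{remark}

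\begin{remark}\label{rem:stv}
The first half of the proof also shows that STV satisfies \spsc \citep{AGL,MK}. To rule out that $A\setminus\{a\}$ is unsafe for an unelected $a\in A$, we only used that all payments so far were made in polls, that $A$ is a safe set containing the elected candidates, and that the poll $(A,m)$ has no winner. Now let $A$ be the set of candidates that STV has not eliminated, including the elected ones. STV starts from $A=C$, elects winners of the poll $(A,m)$, and eliminates a candidate only if there is no winner. Hence, $A$ stays safe. After $k$ elections, the total budget is $q$ and no poll has a winner. The unelected members of $A$ can then be removed one by one, so the elected committee is safe.
\end{remark}

\section{Conclusion}

We have derived the joint satisfiability of \spsc and \rpjrp from one greedy rule and one counting lemma. The simplification concerns the existence proof and does not improve the running time: our rule searches over safe sets, and recognizing these is coNP-hard even for committees \citep[Theorem~6]{AGL}. It therefore does not settle the question of \citet{AGL} whether a committee with both properties can be found in polynomial time.

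\begin{thebibliography}{8}

\bibitem[Aziz and Lee(2020)]{AL}
H.~Aziz and B.~E. Lee.
\newblock The expanding approvals rule: Improving proportional representation and monotonicity.
\newblock \emph{Social Choice and Welfare}, 54(1):1--45, 2020.

\bibitem[Aziz et~al.(2026)]{AGL}
H.~Aziz, Y.~Guo, and P.~Lederer.
\newblock Veto proportionality in multiwinner voting with ranked preferences.
\newblock arXiv:2611.19353, 2026.

\bibitem[Brill and Peters(2023)]{BP}
M.~Brill and J.~Peters.
\newblock Robust and verifiable proportionality axioms for multiwinner voting.
\newblock In \emph{Proceedings of the 24th ACM Conference on Economics and Computation (EC)}, 2023. Full version: arXiv:2302.01989.

\bibitem[Dong and Peters(2026)]{DP}
C.~Dong and J.~Peters.
\newblock All's fair that ends fair? Reconfiguring proportional committees with ordinal preferences.
\newblock arXiv:2612.13647, 2026.

\bibitem[Dummett(1984)]{Dummett}
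M.~Dummett.
\newblock \emph{Voting Procedures}.
\newblock Oxford University Press, 1984.

\bibitem[Micha and Kizilkaya(2026)]{MK}
E.~Micha and F.~E. Kizilkaya.
\newblock Proportional representation for almost-solid coalitions and the proportional veto core for rankings.
\newblock arXiv:2611.25677, 2026.

\bibitem[Moulin(1981)]{Moulin}
H.~Moulin.
\newblock The proportional veto principle.
\newblock \emph{Review of Economic Studies}, 48(3):407--416, 1981.

\bibitem[Tideman(1995)]{Tideman}
N.~Tideman.
\newblock The single transferable vote.
\newblock \emph{Journal of Economic Perspectives}, 9(1):27--38, 1995.

\end{thebibliography}

\end{document}
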